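\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Or}{\mathsf{O}}
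\newcommand{\B}{\mathsf{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Frobenius splitting of orthogonal orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in odd characteristic, every orbit closure of the orthogonal group on the complete flag variety is compatibly Frobenius split, and that the same holds for every symmetric matrix Schubert variety. These varieties can have non-reduced intersections, so no single splitting works for all of them. We instead construct one splitting for each subset of $\{1,2,\dots,n\}$, starting from a product of leading principal minors, and show that each orbit closure is compatible with at least one of these. This yields orthogonal versions of the Mehta--Ramanathan vanishing theorem and of Ramanathan's theorem on reduced intersections. As an application, we derive a combinatorial formula for the depth of every symmetric matrix Schubert variety in any characteristic other than two.
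\end{abstract}

\section{Introduction}

Let $\KK$ be an algebraically closed field whose characteristic is not two, and let $\Sym_n$ be the space of symmetric $n\times n$ matrices over $\KK$, with coordinates $u_{ij}=u_{ji}$. The group $\B$ of invertible lower triangular matrices acts on this space by $b\cdot M=bMb^\top$. Write $I_n$ for the set of involutions of $[n]=\{1,2,\dots,n\}$, viewed as permutation matrices. The closure of the $\B$-orbit of $w\in I_n$ is the \defn{symmetric matrix Schubert variety}
\[
X_w=\{M\in\Sym_n : \rank M_{[i][j]}\le \rank w_{[i][j]}\text{ for all }i,j\in[n]\},
\]
where $M_{[i][j]}$ is the submatrix in the first $i$ rows and $j$ columns. Let $\Fl_n$ be the variety of complete flags $E_\bullet$ in $\KK^n$. Imposing the same bounds on the ranks of the standard bilinear form on $E_i\times E_j$ defines a closed subset $Y_w\subseteq \Fl_n$. These subsets are the closures of the orbits of the orthogonal group $\Or_n$. We give $X_w$ and $Y_w$ their reduced scheme structures.

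Much of the theory of ordinary Schubert varieties rests on one fact: in positive characteristic, the flag variety has a Frobenius splitting compatible with all of them \cite{MR,Ram}. It follows in every characteristic that ample line bundles have no higher cohomology on a Schubert variety, that their sections extend to the flag variety, and that intersections of Schubert varieties are reduced. Marberg and Pawlowski \cite{MP} identify the last property as the geometric source of their transition recurrences for matrix Schubert ideals, and they observe that it breaks down for symmetric matrices.

\begin{example}[{See \cite[\S1]{MP}}]\label{intro-ex}
The ideals of $X_{213}$ and $X_{132}$ are $\langle u_{11}\rangle$ and $\langle u_{21}^2-u_{11}u_{22}\rangle$. Their sum $\langle u_{11},u_{21}^2\rangle$ is not radical, so no splitting is compatible with both varieties.
\end{example}

Several authors have extended parts of the Schubert theory to other orbit closures. Brion \cite{Brion01,Brion03} treated the \defn{multiplicity-free} ones by a different method. Knutson \cite{Knutson} showed that multiplicity-free divisors are compatibly split, and He and Thomsen \cite{HT} gave a criterion for splitting many orbit closures at once. The varieties $Y_w$ are generally outside the scope of these results, and Pin \cite{Pin} found examples that are neither normal nor Cohen--Macaulay. The closest earlier work is that of Bao and Song \cite{BS}. Using quantum symmetric pairs, they construct splittings compatible with any given $Y_w$ of codimension one, with certain families of these divisors, and with some smaller orbit closures.

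Our first goal is to split all of the varieties $X_w$ and $Y_w$. Call $i\in[n]$ an \defn{opener} of $w\in I_n$ if $i<w(i)$ and a \defn{closer} if $i>w(i)$. We say that $w$ is \defn{adapted} to a set $J\subseteq[n]$ if $J$ contains every closer of $w$ and no opener. Each involution is adapted to at least one set.

\begin{theorem}\label{split-thm}
Suppose $\KK$ has characteristic $p>2$ and let $J\subseteq[n]$. Then $\Fl_n$ has a Frobenius splitting that is compatible with $Y_w$ for every $w\in I_n$ adapted to $J$. Likewise, $\Sym_n$ has a Frobenius splitting that is compatible with $X_w$ for every such $w$.
\end{theorem}

The two involutions in Example~\ref{intro-ex} are not adapted to a common set, since $2$ is a closer of one and an opener of the other. The theorem shows that a clash of this kind is the only possible cause of a non-reduced intersection. Below, $\cL_i$ denotes the line bundle on $\Fl_n$ with fiber $\det E_i^*$.

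\begin{corollary}\label{split-cor}
Let $\KK$ have any characteristic other than two, and fix $J\subseteq[n]$. Suppose $Y$ is formed by scheme-theoretic unions and intersections from varieties $Y_w$ with $w$ adapted to $J$.
\begin{enumerate}
\item[(a)] The scheme $Y$ is reduced. So is any scheme formed in the same way from the varieties $X_w$.
\item[(b)] Let $\cL=\bigotimes_{i=1}^{n-1}\cL_i^{m_i}$, where all $m_i\ge0$, and where $m_i>0$ whenever $i\notin J$ and $i+1\in J$. Then $H^j(Y,\cL)=0$ for $j>0$, and $H^0(\Fl_n,\cL)\to H^0(Y,\cL)$ is surjective.
\end{enumerate}
\end{corollary}

In particular, part (b) applies to every ample line bundle and every orbit closure $Y_w$. The positivity hypothesis cannot be dropped, as $Y_{21}\subset\PP^1$ consists of two points.

Our second goal is to determine exactly how far $X_w$ is from being Cohen--Macaulay. Ordinary matrix Schubert varieties always have this property \cite{Fulton}. On the symmetric side, L\H{o}rincz \cite{Lorincz} has analyzed a family of orthogonal determinantal varieties, and Kinser, Lanini, and Rajchgot \cite{KLR} have related the singularities of $X_w$ to those of symmetric quiver orbit closures.

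Draw the $2$-cycles of $w$ as arcs above a line. Whenever a closer is immediately followed by an opener, join their two arcs into one wire. Now read the picture from left to right, and each time two wires that have already crossed are about to cross again, make them bounce off each other instead. Let $\delta(w)$ be the number of bounces and let $w^\flat\in I_n$ be the involution recorded by the resulting wires. Definition~\ref{delta-def} makes this precise.

\begin{theorem}\label{depth-thm}
Let $\KK$ have any characteristic other than two. For every $w\in I_n$ one has
\[ \depth\KK[X_w]=\dim X_w-\delta(w).\]
Similarly, the smallest depth of $Y_w$ at a closed point is $\dim Y_w-\delta(w)$, and this value is attained along the orbit indexed by $w^\flat$.
\end{theorem}

\begin{example}
For $w=(1,3)(2,5)(4,6)$ we join the arcs $(1,3)$ and $(4,6)$, and the new wire meets the arc $(2,5)$ twice. Hence $\delta(w)=1$ and $w^\flat=(1,5)(2,6)$. The variety $X_w$ has dimension $16$ and depth $15$. More generally, $\delta(w)=k$ for $w=(1,k+2)(k+3,2k+4)\prod_{j=1}^k(j+1,k+3+j)$.
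\end{example}

After some preliminaries in Section~\ref{prelim-sect}, we prove Theorem~\ref{split-thm} and Corollary~\ref{split-cor} in Section~\ref{split-sect}. Section~\ref{model-sect} constructs a local complete intersection that maps birationally onto $X_w$, and Section~\ref{fiber-sect} studies the fibers of this map. In Section~\ref{depth-sect} we lift our splittings to this model and deduce Theorem~\ref{depth-thm}. None of the arguments depend on the conjectures in \cite{MP} about generators for the ideal of $X_w$.

\section{Preliminaries}\label{prelim-sect}

\subsection{Involutions and orbits}

We regard $M\in\Sym_n$ as a bilinear form on $\KK^n$. Let $V_i$ be the span of the first $i$ standard basis vectors $e_1,\dots,e_i$. Each $V_i$ is stable under the action $b:x\mapsto (b^\top)^{-1}x$ of $\B$. Set $\ker_i M=\{x\in V_i: M(x,V_i)=0\}$, so that
\begin{equation}\label{rank-eq}
\rank M_{[i][l]}=l-\dim(V_l\cap\ker_i M)\quad\text{for }l\le i.
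\end{equation}
The $\B$-orbit $X_w^\circ$ of $w\in I_n$ consists of the matrices with the same ranks \eqref{rank-eq} as $w$, and it is dense in $X_w$; see \cite{BC} and \cite[\S6.1]{MP}.

An \defn{arc} of $w$ is a pair $(s,t)$ with $s<t=w(s)$. The opener $s$ is \defn{live at time $i$} if $s\le i<t$. The vectors $e_s$ indexed by these openers form a basis of $\ker_i w$, and we write $h_i=h_i(w)$ for their number.

Sending $g\in\GL_n$ to the flag spanned by its rows, or to the matrix $gg^\top$, gives smooth morphisms
\begin{equation}\label{smooth-eq}
\Fl_n\longleftarrow\GL_n\longrightarrow\Sym_n
\end{equation}
under which $Y_w$ and $X_w$ have the same preimage. The first map is surjective, and the image of the second is the set of invertible symmetric matrices.

\begin{remark}
The varieties in \cite{MP} are indexed more generally by symmetric partial permutation matrices. If such a matrix $w$ has zero rows $s_1<\dots<s_h$, then adding the cycles $(s_j,n+j)$ produces an involution $\tilde w\in I_{2n}$ whose extra rank conditions follow from those of $w$. Thus $X_{\tilde w}$ is the product of $X_w$ with an affine space, and our results cover these varieties too.
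\end{remark}

\subsection{Frobenius splitting}

Assume here that $\KK$ has characteristic $p>2$, and write $F$ for the absolute Frobenius morphism. A \defn{near-splitting} of a scheme $Z$ is an $\cO_Z$-linear map $\phi:F_*\cO_Z\to\cO_Z$. It is a \defn{splitting} if $\phi(1)=1$, and it is \defn{compatible} with the subscheme defined by an ideal sheaf $\cI$ if $\phi(F_*\cI)\subseteq\cI$.

\begin{proposition}[{See \cite[\S\S1.1--1.3 and \S2.3]{BK} and \cite{Fedder}}]\label{frob-prop}
The following properties hold.
\begin{enumerate}
\item[(a)] If $Z$ is a Gorenstein variety, then duality for $F$ identifies its near-splittings with the sections of $\omega_Z^{1-p}$. Multiplying a section by a function $f$ replaces $\phi$ by $x\mapsto\phi(fx)$. In coordinates, $(dz_1\wedge\dots\wedge dz_N)^{1-p}$ sends $\prod z_i^{a_i}$ to $\prod z_i^{(a_i+1)/p-1}$ if these exponents are integers, and to zero otherwise.
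\item[(b)] If $Z$ is smooth, then a section of $\omega_Z^{1-p}$ is compatible with $\cI$ if and only if its local equations belong to $(\cI^{[p]}:\cI)$, where $\cI^{[p]}$ is generated by the $p$th powers of the elements of $\cI$.
\item[(c)] The subschemes compatible with a given splitting are reduced, and this family is closed under unions and intersections. A split variety $X$ is \defn{weakly normal}: any finite, birational, bijective morphism from a variety to $X$ is an isomorphism.
\item[(d)] One has $\omega_{\Fl_n}^{-1}\cong\bigotimes_{i=1}^{n-1}\cL_i^2$. For each nonzero $s$ in the Steinberg module $H^0(\Fl_n,\bigotimes_{i=1}^{n-1}\cL_i^{p-1})$ there is an element $s'$ of the same module such that $ss'$ is a splitting of $\Fl_n$.
\end{enumerate}
\end{proposition}

Compatibility with an integral subscheme can be checked on any open set that meets it. Also, Frobenius powers and ideal quotients commute with flat base change. The membership condition in (b) is therefore preserved by smooth pullback, and can be checked after a surjective smooth pullback.

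\section{A family of splittings}\label{split-sect}

This section proves Theorem~\ref{split-thm}. Until its last subsection, $\KK$ has characteristic $p>2$.

\subsection{Main construction}

Let $\Delta_i(M)=\det M_{[i][i]}$, with $\Delta_0=1$. We use the same symbol for the section of $\cL_i^2$ given by the determinant of the standard form on $E_i$. These two objects have the same pullback to $\GL_n$. The bundles $\cL_0$ and $\cL_n$ are trivial.

\begin{definition}
For $J\subseteq[n]$ and $i\in[n]$, let $i_J=i-1$ if $i\in J$ and let $i_J=i$ otherwise. Then set
\[ f_J=\prod_{i=1}^n\Delta_{i_J}^{(p-1)/2},\qquad \cM_J=\bigotimes_{i=1}^n\cL_{i_J},\qquad \cN_J=\omega_{\Fl_n}^{-1}\otimes\cM_J^{-1}.\]
\end{definition}

Thus $f_J$ is both a polynomial on $\Sym_n$ and a section of $\cM_J^{p-1}$. The exponent of $\cL_i$ in $\cN_J$ is nonnegative, and it is zero exactly when $i\notin J$ and $i+1\in J$.

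\begin{example}
If $n=3$ then $f_{\{2\}}=\Delta_1^{p-1}\Delta_3^{(p-1)/2}$ and $f_{\{3\}}=\Delta_1^{(p-1)/2}\Delta_2^{p-1}$. These will respectively account for the two hypersurfaces in Example~\ref{intro-ex}.
\end{example}

\subsection{Compatibility}

We test compatibility on a transverse slice with a contracting torus action, in the style of Mars and Springer \cite{MS}.

\begin{proposition}\label{compat-prop}
If $w\in I_n$ is adapted to $J$ and $I$ is the ideal of $X_w$, then $f_J\in(I^{[p]}:I)$.
\end{proposition}

\begin{proof}
Let $D=\{(i,j): j\le i<w(j)\text{ and }j<w(i)\}$. Let $S$ be the affine space of symmetric matrices that agree with $w$ outside $D$ and its transpose. Its coordinates are the $u_{ij}$ with $(i,j)\in D$, and these generate the maximal ideal $\fm\subset\KK[S]$ of the point $w$.

The image of the Lie algebra of $\B$ under $x\mapsto xw+wx^\top$ is spanned by the symmetrized matrix units in the positions $(i,j)$ with $i\ge w(j)$. This span is complementary to the tangent space of $S$, so the action map $\mu:\B\times S\to\Sym_n$ is smooth at $(1,w)$. If $w\ne M\in S$ and $(i,j)$ is a northwest-most position where $M$ and $w$ differ, then $\rank M_{[i][j]}=\rank w_{[i][j]}+1$. Hence $S\cap X_w=\{w\}$. Where $\mu$ is smooth, the preimage of $X_w$ is reduced, so it coincides with $\B\times\{w\}$. Since $f_J$ is a $\B$-semi-invariant and $I$ is prime, it suffices to show that $f_J|_S\in(\fm^{[p]}:\fm)$.

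Choose integers $a_1,\dots,a_n$ with $a_{w(i)}=-a_i$, whose values at the openers are positive and strictly decreasing from left to right. The matrices $\operatorname{diag}(\tau^{a_1},\dots,\tau^{a_n})$ preserve $S$ and give $u_{ij}$ the weight $a_i+a_j$. This weight is positive for $(i,j)\in D$, because $j$ is an opener, and if $i$ is a closer then $w(i)$ is a later opener.

Fix an arc $(s,t)$. Let $x$ and $y$ count the arcs $(s',t')$ with $s'<s<t'<t$ and with $s'<s<t<t'$, respectively. Among the pairs $(i,j)\in D$, exactly $t-s-x$ have $j=s$, exactly $1+x+y$ have $i=s$, and exactly $y$ have $i=t$. Therefore
\[ \sum_{(i,j)\in D}(a_i+a_j)=\sum_{\text{arcs }(s,t)}(t-s+1)a_s.\]
On the other hand, the weight of $\Delta_i$ is $2(a_1+\dots+a_i)$, which is twice the sum of $a_s$ over the arcs with $s\le i<t$. As $s\notin J$ and $t\in J$, we have $s\le i_J<t$ if and only if $s\le i\le t$. It follows that $f_J|_S$ is homogeneous of the same weight as $\prod_{(i,j)\in D}u_{ij}^{p-1}$. Every other monomial of this weight has an exponent that is at least $p$. Thus all monomials in $f_J|_S$ belong to $(\fm^{[p]}:\fm)$.
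\end{proof}

\subsection{Nonvanishing}

It remains to complete $f_J$ to a splitting. Different sets $J$ are related by the following identity.

\begin{lemma}\label{hasse-lem}
In characteristic $p$, the coefficient of $(xy)^{p-1}$ in $(ax^2+2bxy+cy^2)^{p-1}$ is $(b^2-ac)^{(p-1)/2}$.
\end{lemma}

\begin{proof}
We may assume that the form factors as $a(x-\alpha y)(x-\beta y)$. Since $(x-\alpha y)^{p-1}=\sum_k\alpha^kx^{p-1-k}y^k$, the coefficient is $a^{p-1}\sum_k\alpha^k\beta^{p-1-k}=(a\alpha-a\beta)^{p-1}=(4b^2-4ac)^{(p-1)/2}$. Finally, $2^{p-1}=1$.
\end{proof}

\begin{proposition}\label{nonvan-prop}
For each $J\subseteq[n]$ there is a section $g$ of $\cN_J^{p-1}$ such that $f_Jg$ is a splitting of $\Fl_n$.
\end{proposition}

\begin{proof}
We use induction on the sum of the elements of $J$. If $J=[k]$ for some $0\le k\le n$, then $\cM_J=\bigotimes_{i\ne k}\cL_i$. The product of $f_J$ with any nonzero section of $\cL_k^{p-1}$ is a nonzero element of the Steinberg module, so Proposition~\ref{frob-prop}(d) applies.

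Otherwise, choose $i\notin J$ with $i+1\in J$, and form $J'$ from $J$ by replacing $i+1$ with $i$. Let $\rho:\Fl_n\to\Fl'$ be the $\PP^1$-bundle that forgets $E_i$. Then
\[ f_J=h\,\Delta_i^{p-1},\qquad f_{J'}=h\,(\Delta_{i-1}\Delta_{i+1})^{(p-1)/2},\qquad \omega_\rho^{-1}\cong\cL_i^2\otimes\cL_{i-1}^{-1}\otimes\cL_{i+1}^{-1}=\cM_J\otimes\cM_{J'}^{-1},\]
where $h$, $f_{J'}$, and $\cM_{J'}$ are pulled back from $\Fl'$.

Every near-splitting of $\Fl_n$ induces one of $\Fl'$ with the same value at $1$. This operation comes from a linear map $T:\rho_*\omega_\rho^{1-p}\to\cO_{\Fl'}$, which we also apply after twisting by line bundles on $\Fl'$. Locally on $\Fl'$, choose $v,v'$ spanning $E_{i+1}$ modulo $E_{i-1}$ and write $E_i=E_{i-1}+\KK(xv+yv')$. Sections of $\omega_\rho^{1-p}$ are then forms of degree $2p-2$ in $x$ and $y$. By Proposition~\ref{frob-prop}(a), the map $T$ extracts the coefficient of $(xy)^{p-1}$.

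In these coordinates $\Delta_i=ax^2+2bxy+cy^2$, where $ac-b^2=\Delta_{i-1}\Delta_{i+1}$ by the Desnanot--Jacobi identity. Lemma~\ref{hasse-lem} gives $T(f_J)=\pm f_{J'}$. By induction there is a splitting $f_{J'}g'$. The pullback $g$ of $T(g')$ is a section of $(\cN_{J'}\otimes\omega_\rho)^{p-1}=\cN_J^{p-1}$, and
\[ T(f_Jg)=\pm f_{J'}T(g')=\pm T(f_{J'}g').\]
Hence $f_Jg$ is a splitting up to sign.
\end{proof}

\subsection{Proofs of Theorem~\ref{split-thm} and Corollary~\ref{split-cor}}

\begin{proof}[Proof of Theorem~\ref{split-thm}]
Let $w$ be adapted to $J$. By Proposition~\ref{compat-prop} and \eqref{smooth-eq}, the local equations of $f_J$ on $\Fl_n$ satisfy the condition in Proposition~\ref{frob-prop}(b) for the ideal of $Y_w$. So the splitting in Proposition~\ref{nonvan-prop} is compatible with $Y_w$.

Let $\fm$ be the ideal of $0\in\Sym_n$. We claim that $f_J\notin\fm^{[p]}$. To see this, view $J$ as a subset of $[2n]$ and apply Proposition~\ref{nonvan-prop} to $\Fl_{2n}$. The local equation of a splitting at a closed point $z$ never lies in $\fm_z^{[p]}$, and this property persists under smooth pullback to $\GL_{2n}$. The resulting function of $A\in\GL_{2n}$ is divisible by $f_J((AA^\top)_{[n][n]})$. Since $(AA^\top)_{[n][n]}=0$ for some $A$, the claim follows.

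We can therefore choose a scalar multiple $g$ of a monomial such that $\prod_{j\le i}u_{ij}^{p-1}$ has coefficient $1$ in $f_Jg$. This polynomial is homogeneous, so it defines a splitting of $\Sym_n$ by Proposition~\ref{frob-prop}(a). The splitting is compatible with $X_w$ by Proposition~\ref{compat-prop}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{split-cor}]
First assume that the characteristic is $p>2$. Then part (a) follows from Proposition~\ref{frob-prop}(c). For part (b), let $\cI$ be either $\cO_{\Fl_n}$ or the ideal of $Y$. The section $f_J$ defines a map $F_*\cN_J^{p-1}\to\cO_{\Fl_n}$. This map sends $F_*(\cI\otimes\cN_J^{p-1})$ into $\cI$, since that property holds for each adapted $Y_w$ and passes to sums and intersections of ideals. With $g$ as in Proposition~\ref{nonvan-prop}, we obtain a left inverse to the map $\cI\to F_*(\cI\otimes\cN_J^{p-1})$ given by $x\mapsto x^pg$.

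The line bundle $\mathcal A=\cL^p\otimes\cN_J^{p-1}$ is ample. Using first this left inverse and then the compatible splitting, we get injections
\[ H^j(\Fl_n,\cI\otimes\cL)\hookrightarrow H^j(\Fl_n,\cI\otimes\mathcal A)\hookrightarrow H^j(\Fl_n,\cI\otimes\mathcal A^{p^e}).\]
For $j>0$ the last group vanishes when $e$ is large. Part (b) now follows from the long exact sequence in cohomology.

The schemes involved are defined over a localization of $\ZZ$, and their formation commutes with reduction modulo all large primes. Both parts therefore hold in characteristic zero by semicontinuity; see \cite[\S1.6]{BK}.
\end{proof}

\begin{remark}
Theorem~\ref{split-thm} fails in characteristic two. There, $X_{2143}$ is defined by $u_{11}$ and $u_{22}u_{31}^2+u_{21}^2u_{33}$. The second polynomial lies in $\fm^{[2]}$, so this variety is not split.
\end{remark}

\section{Wiring varieties}\label{model-sect}

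We now let $\KK$ have any characteristic other than two. A resolution of singularities cannot distinguish $X_w$ from its normalization, so to compute depth we need a singular model. The one built here is patterned on the configuration space descriptions of Bott--Samelson varieties and their relatives in \cite{EWY,Magyar}.

\subsection{Wiring words}

Consider words in the letters $\sU,\sD,\sH$, called \defn{steps}, and $\sigma_1,\sigma_2,\dots$, called \defn{crossings}. We require there to be exactly $n$ steps, numbered from left to right. The letters act on a list of \defn{labels} as follows:
\begin{itemize}
\item If step $i$ is $\sU$, it appends the label $i$.
\item If step $i$ is $\sD$, it removes the last label $s$ and records the arc $(s,i)$.
\item The step $\sH$ does nothing.
\item The crossing $\sigma_j$ puts the labels in positions $j$ and $j+1$ in decreasing order. It is \defn{redundant} if they are already in this order.
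\end{itemize}
A \defn{wiring word} is a word $Q$ that can be executed in this way, starting and ending with the empty list. The recorded arcs form an involution $w(Q)$, and the list has length $h_i=h_i(w(Q))$ after step $i$. Two labels $s<s'$ are interchanged at most once, and this happens exactly when their arcs satisfy $s<s'<t<t'$. So the number of non-redundant crossings depends only on $w(Q)$.

\begin{definition}\label{delta-def}
For $w\in I_n$, let $Q_w$ be the following wiring word. Step $i$ is $\sU$, $\sD$, or $\sH$ according to whether $i$ is an opener, closer, or fixed point. Just before each closer $t$ we insert $\sigma_m\sigma_{m+1}\cdots\sigma_{h-1}$, where $w(t)$ is the $m$th smallest of the $h=h_{t-1}$ openers live at time $t-1$. Form $Q_w^\flat$ from $Q_w$ by changing each consecutive factor $\sD\sU$ to $\sH\sH$. Then $w^\flat=w(Q_w^\flat)$, and $\delta(w)$ is the number of redundant crossings in $Q_w^\flat$.
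\end{definition}

When $Q_w$ is executed, the list is increasing after every step. Hence $w(Q_w)=w$ and $Q_w$ has no redundant crossings.

\begin{example}
If $w=(1,3)(2,5)(4,6)$ then $Q_w=\sU\sU\sigma_1\sD\sU\sigma_1\sD\sD$ and $Q_w^\flat=\sU\sU\sigma_1\sH\sH\sigma_1\sD\sD$.
\end{example}

\subsection{A complete intersection}

Fix a wiring word $Q$. A \defn{configuration} $W$ is obtained by letting the letters of $Q$ act on flags $0=W^0\subset W^1\subset\dots\subset W^h$ with $\dim W^j=j$, starting from $h=0$. If step $i$ is $\sU$, it appends any $W^{h+1}$ with $W^h\subset W^{h+1}\subseteq V_i$. The step $\sD$ deletes $W^h$ and the step $\sH$ does nothing. The crossing $\sigma_j$ replaces $W^j$ by any $j$-dimensional subspace between $W^{j-1}$ and $W^{j+1}$. Write $W_i$ for the largest member of the flag after step $i$.

The configurations form a tower of projective bundles $T_Q$. Let $\partial$ be the sum, over all crossings, of the divisor where the new subspace equals the old one.

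\begin{definition}
The \defn{wiring variety} $Z_Q$ is the closed subscheme of $T_Q\times\Sym_n$ defined by the equations $M(W_i,V_i)=0$ for $i\in[n]$. Let $\pi:Z_Q\to\Sym_n$ be the projection, which is proper and $\B$-equivariant.
\end{definition}

Once the equations for the earlier steps hold, those for step $i$ say that $M$ vanishes on
\begin{equation}\label{eqs-eq}
\begin{cases}
W_i\otimes V_i/V_{i-1} & \text{if step $i$ is $\sD$ or $\sH$},\\
W_{i-1}\otimes V_i/V_{i-1},\text{ and then on }W_i/W_{i-1}\otimes V_i/W_{i-1} &\text{if step $i$ is $\sU$}.
\end{cases}
\end{equation}

\begin{proposition}\label{lci-prop}
If $Q$ has $\ell$ crossings, then $Z_Q$ is an integral local complete intersection of dimension $d=\ell+\sum_{i=1}^n(i-h_i)$.
\end{proposition}

\begin{proof}
Counting the equations \eqref{eqs-eq} shows that $d$ is the expected dimension, so every component has dimension at least $d$. We stratify $Z_Q$ by the numbers $c_i=\dim\ker_iM-h_i\ge0$. A point can be built one letter at a time, with the last row of $M_{[i][i]}$ chosen at step $i$. Each crossing contributes a $\PP^1$.

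At step $i$, let $W'$ be the smaller of $W_{i-1}$ and $W_i$. The new row must annihilate $W'$, and it extends the form on $V_{i-1}/W'$ to a form on $V_i/W'$. The old form has corank $k=c_{i-1}+1$ for a step $\sD$ and corank $k=c_{i-1}$ otherwise. The new form has corank $k-1$, $k$, or $k+1$, and these cases occur for sets of rows of codimension $0$, $k$, and $k+1$, respectively. For a step $\sU$ we must also choose a line in the kernel of the new form. Writing $c=c_{i-1}$, we find that the dimension of the set of choices falls short of $i-h_i$ by the following amounts:
\[
\begin{array}{c|ccccc}
c_i & c-2 & c-1 & c & c+1 & c+2\\ \hline
\sU & 1-c & 0 & 0 & & \\
\sH & & 0 & c & c+1 & \\
\sD & & & 0 & c+1 & c+2
\end{array}
\]
Each entry is at least $(c_i^2-c_{i-1}^2)/4$, with strict inequality when $c_i>c_{i-1}$. Since $c_0=0$, every stratum on which some $c_i$ is positive has dimension less than $d$.

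Now consider the open subscheme where all $c_i=0$. A step $\sD$ or $\sH$ contributes a dense open subset of a vector bundle. At a step $\sU$, the line $W_i/W_{i-1}$ is any line not contained in $V_{i-1}/W_{i-1}$, and the equations can be solved uniquely for the new row. So this open subscheme is smooth and irreducible of dimension $d$. We conclude that $Z_Q$ is an irreducible and generically reduced local complete intersection, and therefore integral.
\end{proof}

\begin{proposition}\label{image-prop}
One has $\pi(Z_Q)=X_{w(Q)}$, and $\dim Z_Q-\dim X_{w(Q)}$ is the number of redundant crossings in $Q$. If $Q=Q_w$ then $\pi$ is an isomorphism over $X_w^\circ$.
\end{proposition}

\begin{proof}
At a general point of $Z_Q$, and after any letter, $\dim(W^j\cap V_l)$ is the number of labels at most $l$ among the first $j$ entries of the list. This follows by induction, since a general subspace between $W^{j-1}$ and $W^{j+1}$ meets each $V_l$ in the smallest possible dimension. As $W_i=\ker_iM$ at a general point, \eqref{rank-eq} shows that $M\in X^\circ_{w(Q)}$. The image of $\pi$ is closed and $\B$-stable, so it equals $X_{w(Q)}$.

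Suppose $Q=Q_w$. A configuration is determined by the flags after the steps. For $M\in X_w^\circ$, take the flag after step $i$ to consist of the subspaces $V_s\cap\ker_iM$ with $s$ live at time $i$. This defines a section of $\pi$ over $X_w^\circ$. Its image is closed in the integral scheme $\pi^{-1}(X_w^\circ)$ and contains a general point, so the section is an isomorphism. The dimension formula follows by applying Proposition~\ref{lci-prop} to both $Q$ and $Q_{w(Q)}$.
\end{proof}

\subsection{The canonical bundle}

Let $J$ be the set of indices of the steps $\sD$ in $Q$. Define $\chi=\omega_{\Sym_n}^{-1}\otimes\bigotimes_{i=1}^n\det V_{i_J}$. This is a trivial line bundle on which $\B$ acts through a character. A subscript such as $\sH$ on a sum or product means that $i$ ranges over the steps of that type.

\begin{proposition}\label{can-prop}
There is a $\B$-equivariant isomorphism
\[ \omega_{Z_Q}\otimes\chi\cong\cO(-\partial)\otimes\bigotimes_{\sH}\det(V_i/W_i).\]
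\end{proposition}

\begin{proof}
We write line bundles additively, with $[E]=\det E$ and $x_i=[V_i/V_{i-1}]$. By adjunction, $\omega_{Z_Q}(\partial)\otimes\omega_{\Sym_n}^{-1}$ is a sum of one contribution for each letter. By \eqref{eqs-eq}, a step $\sD$ or $\sH$ contributes $-[W_i]-h_ix_i$. For a step $\sU$, let $L=W_i/W_{i-1}$ and let $r$ be the rank of $N=V_i/W_{i-1}$. The projective bundle and the two sets of equations together contribute
\[ (r[L]-[N])-([W_{i-1}]+h_{i-1}x_i)-(r[L]+[N])=[W_{i-1}]-2[V_i]-h_{i-1}x_i.\]
Suppose $\sigma_j$ replaces $A$ by $A'$. The relative canonical bundle is $[A'/W^{j-1}]-[W^{j+1}/A']$, and the divisor $\{A=A'\}$ is the zero locus of $A/W^{j-1}\to W^{j+1}/A'$. So this crossing contributes $[A']-[A]$.

The sum of $[W^j]$ over the current flag is zero at both ends of $Q$. The crossings therefore contribute $\sum_{\sD}[W_{i-1}]-\sum_{\sU}[W_i]$ in total, and the terms involving $W$ telescope to $-\sum_{\sH}[W_i]$. To handle the remaining terms, observe that
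\[ \sum_{i=1}^n\min(h_{i-1},h_i)\,x_i=\sum_{\text{arcs }(s,t)}(x_{s+1}+\dots+x_{t-1})=\sum_{\sD}[V_{i-1}]-\sum_{\sU}[V_i].\]
Those terms thus add up to $-\sum_{\sU}[V_i]-\sum_{\sD}[V_{i-1}]=\sum_{\sH}[V_i]-\sum_{i=1}^n[V_{i_J}]$, as required.
\end{proof}

\section{Cohomology of the fibers}\label{fiber-sect}

In this section the base field is any algebraically closed field of characteristic $p>0$. We use \'etale cohomology with coefficients in $\FF_p$. The main facts needed are that proper base change holds and that a projective space has the cohomology of a point; see \cite{Milne}.

Fix $w\in I_n$ and arbitrary subspaces $K_i\subseteq V_i$ for $0\le i\le n$. Let $\Phi$ be the set of configurations in $T_{Q_w}$ with $W_i\subseteq K_i$ for all $i$, and let $\Phi^\circ=\Phi\setminus\partial$. The fibers of $\pi$ are the special cases with $K_i=\ker_iM$.

\begin{theorem}\label{fiber-thm}
The following properties hold.
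\begin{enumerate}
\item[(a)] If $\Phi$ is nonempty then it is connected and $H^j(\Phi,\FF_p)=0$ for $j>0$.
\item[(b)] If $\dim K_i=h_i$ for every fixed point $i$ of $w$, then $H_c^j(\Phi^\circ,\FF_p)=0$ for $j>\delta(w)$.
\end{enumerate}
\end{theorem}

We will prove both parts by forgetting the flags in a configuration one at a time, from left to right.

\subsection{Forgetting flags}

For $l\le t$ let $K_t^l=K_l\cap K_{l+1}\cap\dots\cap K_t$. Let $W_t^{\le l}$ be the member of the flag after step $t$ whose dimension is the number of openers $s\le l$ live at time $t$. Define $W_t^{<l}$ similarly, and set $W_t^{<\infty}=W_t$.

A configuration amounts to a sequence of flags, one for each time $t$, related as follows. For $l<t$ one has $W_{t-1}^{\le l}=W_t^{\le l}$ unless $t$ is a closer and $l\ge w(t)$, in which case $W_t^{\le l}$ is a hyperplane in $W_{t-1}^{\le l}$. In particular, every point of $\Phi$ satisfies
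\begin{equation}\label{contain-eq}
W_t^{\le l}\subseteq K_t^l\quad\text{for all }l\le t.
\end{equation}
A configuration avoids $\partial$ if and only if
\begin{equation}\label{open-eq}
W_{t-1}^{\le w(t)}\not\subseteq W_t\quad\text{for each closer }t.
\end{equation}
Indeed, suppose $\sigma_m\cdots\sigma_{h-1}$ replaces $A^m,\dots,A^{h-1}$ by $C^m,\dots,C^{h-1}$ inside $A^h$. If all $C^j\ne A^j$ then $A^{j+1}=A^m+C^j$ by induction, so $A^m\not\subseteq C^{h-1}$. The converse is clear.

Let $\Phi_t$ be the variety of sequences of flags at times $t,t+1,\dots,n$ that are related as above and satisfy \eqref{contain-eq} at each of these times. Let $\Phi_t^\circ$ be the open subset where \eqref{open-eq} holds for all closers after $t$. Then $\Phi_0=\Phi$ and $\Phi_0^\circ=\Phi^\circ$, while $\Phi_n$ is a point. The forgetful maps $\Phi_{t-1}\to\Phi_t$ and $\Phi_{t-1}^\circ\to\Phi_t^\circ$ are isomorphisms unless $t$ is a closer.

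\begin{proof}[Proof of Theorem~\ref{fiber-thm}(a)]
Let $t$ be a closer. We factor $\Phi_{t-1}\to\Phi_t$ by choosing the subspaces $W_{t-1}^{\le s}$ in increasing order, for the openers $s\ge w(t)$ live at time $t-1$. If this subspace is to have dimension $j$, then it must lie in $K_{t-1}^s$ and contain the sum of $W_t^{\le s}$ and $W_{t-1}^{<s}$. That sum lies in $K_{t-1}^s$ and has dimension $j-1$ or $j$. Since $\Phi$ is nonempty, $\dim K_{t-1}^s\ge j$. Hence $\Phi\to\Phi_n$ is a composition of proper maps whose fibers are nonempty projective spaces, and the claim follows from proper base change.
\end{proof}

\subsection{Labels}

Suppose $s$ is the $j$th smallest opener of $w$ that is live at time $t$. Let $\lambda_t(s)$ be the $j$th label in the list after step $t$ of the word $Q_w^\flat$. If $t$ is a closer of $w$, also let $\lambda_t(\infty)$ be the last label just before step $t$. The values of $\lambda_t$ are distinct. If $t$ is not a closer, then $\lambda_t(s)=\lambda_{t-1}(s)$ for all live $s<t$. If $t$ is an opener, then $\lambda_t(t)$ equals $\lambda_{t-1}(\infty)$ when $t-1$ is a closer and equals $t$ otherwise.

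\begin{lemma}\label{label-lem}
Let $t$ be a closer with $a=w(t)$. Let $b_1<\dots<b_k$ be the openers $s>a$ live at time $t-1$ with $\lambda_{t-1}(s)<a$, and set $b_0=a$ and $b_{k+1}=\infty$. Then exactly $k$ of the crossings between steps $t-1$ and $t$ of $Q_w^\flat$ are redundant. Moreover,
\[ a\ge\lambda_{t-1}(b_0)>\dots>\lambda_{t-1}(b_k)\qquad\text{and}\qquad\lambda_t(b_{j+1})=\lambda_{t-1}(b_j)\text{ for }0\le j\le k,\]
while the labels of the other live openers do not change.
\end{lemma}

\begin{proof}
We show at the same time, by induction on $t$, that $\lambda_t(s)\le s$ and that
\begin{equation}\label{lam-eq}
\lambda_t(s)<s'<s\quad\text{implies}\quad\lambda_t(s)<\lambda_t(s')
\end{equation}
for all $s,s'$ in the domain of $\lambda_t$. These properties are clearly preserved when $t$ is not a closer.

Let $t$ be a closer and write $\lambda=\lambda_{t-1}$. By \eqref{lam-eq}, the labels $\lambda(b_j)$ are decreasing. Every other live $s>a$ has $\lambda(s)\ge a$, so its label exceeds all of these. The crossings before step $t$ carry the smallest label seen so far toward the end of the list. The carried label thus changes exactly at $b_1,\dots,b_k$, which proves the assertions in the lemma and the bound $\lambda_t(s)\le s$.

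It remains to check \eqref{lam-eq}. This is immediate if both or neither of $s,s'$ belong to $\{b_1,\dots,b_{k+1}\}$. If only $s'$ does, then $\lambda(s)<s'$ would give $\lambda(s)<\lambda(s')<a$, which is false. If only $s=b_{j+1}$ does, then $\lambda_t(s)=\lambda(b_j)$. We have seen that this is less than $\lambda(s')$ when $s'>a$. When $s'<a$, we apply \eqref{lam-eq} at time $t-1$ to $s'<b_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{fiber-thm}(b)}

A \defn{window at time $t$} is a pair $(l,s)$ such that $s$ is in the domain of $\lambda_t$, with $\lambda_t(s)\le l<s$ and $l\le t$. Given a set $A$ of windows at time $t$, let $\Phi_t^\circ(A)$ be the open subset of $\Phi_t^\circ$ where
\[ W_t^{<s}\cap K_t^l=W_t^{\le l}\quad\text{for all }(l,s)\in A.\]
Let $\delta_t$ be the number of redundant crossings after step $t$ of $Q_w^\flat$. Theorem~\ref{fiber-thm}(b) is the case $t=0$ and $A=\varnothing$ of the next result.

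\begin{lemma}
Assume $\dim K_i=h_i$ for every fixed point $i$. Then $H_c^j(\Phi_t^\circ(A),\FF_p)=0$ for all $j>\delta_t$ and all sets $A$ of windows at time $t$.
\end{lemma}

\begin{proof}
This is trivial for $t=n$. We assume the result at time $t$, and let $A$ be a set of windows at time $t-1$. Abbreviate $W=W_t$ and $K^l=K_{t-1}^l$. Since $W\subseteq K_t$, intersecting a subspace of $W$ with $K^l$ or with $K_t^l$ has the same effect. A condition of the form $K^l=W^{\le l}$ or $K_t^l=W^{\le l}$ depends only on dimensions by \eqref{contain-eq}, so it holds everywhere or nowhere. We call such conditions \defn{constant}.

Suppose $t$ is not a closer. Each $(l,s)\in A$ with $s\ne\infty$ is a window at time $t$ that imposes the same condition. If $t$ is an opener, then $(l,\infty)\in A$ imposes the same condition as the window $(l,t)$ at time $t$. If $t$ is a fixed point, then $W_{t-1}=K_t$, so $(l,\infty)$ imposes a constant condition. In both cases the result follows by induction.

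Now suppose $t$ is a closer, and adopt the notation of Lemma~\ref{label-lem}, so that $\delta_{t-1}=\delta_t+k$. Write $[l,s]$ for the condition $W^{<s}\cap K^l=W^{\le l}$ on $\Phi_t^\circ$. Let $\Omega\subseteq\Phi_t^\circ$ be the open set where $[l,s]$ holds for all $(l,s)\in A$. Note that $W^{<a}=W^{\le a}$.

\medskip\noindent\emph{Step 1: the fibers.}
By \eqref{open-eq}, a point of $\Phi_{t-1}^\circ$ over a given point of $\Phi_t^\circ$ is a line in $K^a/W^{\le a}$, spanned by some $x\notin W$. The corresponding flag has $W_{t-1}^{\le l}=W^{\le l}+\KK x$ for $l\ge a$. If $s\le a$ or $l\ge a$, then the window $(l,s)\in A$ imposes just the condition $[l,s]$; in the second case this uses $x\in K^l$. If $l<a<s$, then it imposes $[l,s]$ together with the condition $x\notin W^{<s}+K^l$. The requirement $x\notin W$ has this same form for the pair $(0,\infty)$, since $K^0=0$.

Let $P$ be the set of maximal elements of $\{(0,\infty)\}\cup\{(l,s)\in A:l<a<s\}$ in the componentwise order. Their second coordinates are distinct elements of $\{b_1,\dots,b_{k+1}\}$, so $1\le |P|\le k+1$. We have shown that $\Phi_{t-1}^\circ(A)$ is obtained from the bundle $\PP(K^a/W^{\le a})\to\Omega$ by removing the closed subsets with fibers $\PP(H_{ls}/W^{\le a})$, where
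\[ H_{ls}=(W^{<s}\cap K^a)+K^l\quad\text{for }(l,s)\in P.\]
We may assume that $\dim K^a>\dim W^{\le a}$, as otherwise $\Phi_{t-1}^\circ(A)$ is empty.

\medskip\noindent\emph{Step 2: inclusion-exclusion.}
For $S\subseteq P$, let $\Omega_S\subseteq\Omega$ be the open set where $\bigcap_{(l,s)\in S}H_{ls}=W^{\le a}$, with $\Omega_\varnothing=\varnothing$. Resolve the extension by zero of $\FF_p$ from $\Phi_{t-1}^\circ(A)$ by the constant sheaves on the intersections of the removed subsets. Each intersection is proper over $\Omega$, with fibers that are empty or projective spaces. The derived pushforward to $\Omega$ is therefore the complex whose term in degree $r$ is the sum of the constant sheaves on $\Omega\setminus\Omega_S$ for $|S|=r$.

Replacing each of these sheaves by the constant sheaf on $\Omega$ gives an exact complex, since $P\neq\varnothing$. Our complex is the quotient of this one by the subcomplex formed from the extensions by zero from the sets $\Omega_S$. Consequently $H_c^j(\Phi_{t-1}^\circ(A),\FF_p)$ vanishes if $H_c^{j+1-|S|}(\Omega_S,\FF_p)=0$ for all nonempty $S\subseteq P$. Since $|S|-1\le k$, it is enough to prove that each $\Omega_S$ is empty or has the form $\Phi_t^\circ(A')$ for a set $A'$ of windows at time $t$.

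\medskip\noindent\emph{Step 3: the new conditions.}
Write $S=\{(l_1,s_1),\dots,(l_r,s_r)\}$ with $l_1<\dots<l_r$ and $s_1>\dots>s_r$, and set $l_{r+1}=a$. Repeated use of the modular law gives
\[ \bigcap_{(l,s)\in S}H_{ls}=K^{l_1}+\sum_{j=1}^r\left(W^{<s_j}\cap K^{l_{j+1}}\right).\]
On $\Omega$ we have $W^{\le a}\cap K^{l_j}=W^{\le l_j}$ for all $j\le r+1$. So $\Omega_S$ is cut out of $\Omega$ by the constant condition $K^{l_1}=W^{\le l_1}$, which we may assume holds, and the conditions $[l_{j+1},s_j]$ for $j\in[r]$.

By Lemma~\ref{label-lem}, any two elements $s<s'$ of $\{b_0,\dots,b_{k+1}\}$ satisfy
\begin{equation}\label{mono-eq}
\lambda_t(s')\le\lambda_{t-1}(s)\le a.
\end{equation}
Taking $s'=s_j$, with $s=s_{j+1}$ if $j<r$ and $s=a$ if $j=r$, shows that each $(l_{j+1},s_j)$ is a window at time $t$.

\medskip\noindent\emph{Step 4: the old conditions.}
Finally, consider $(l,s)\in A$. If $s<a$ or $l\ge a$, then this pair is still a window at time $t$, by Lemma~\ref{label-lem}. Otherwise $l<a\le s$, and $s\in\{b_0,\dots,b_{k+1}\}$. There are two cases:
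\begin{itemize}
\item If $l\le l_1$ then $K^l\subseteq K^{l_1}=W^{\le l_1}\subseteq W^{<s}$, so $[l,s]$ is a constant condition.
\item If $l_j<l\le l_{j+1}$ then $s<s_j$, either because $s=a$ or because $(l_j,s_j)$ is maximal. Where $[l_{j+1},s_j]$ holds we have $W^{<s_j}\cap K^l\subseteq W^{\le l_{j+1}}\subseteq W^{<s}$, so $[l,s]$ is equivalent there to $[l,s_j]$. The pair $(l,s_j)$ is a window at time $t$ by \eqref{mono-eq}.
\end{itemize}
Thus $\Omega_S$ is defined in $\Phi_t^\circ$ by windows at time $t$ and constant conditions, which completes the proof.
\end{proof}

\section{Applications to depth}\label{depth-sect}

This last section combines the preceding results. The outline follows Ramanathan's proof that Schubert varieties are Cohen--Macaulay \cite{Ram}, except that here the canonical bundle can have higher cohomology. Fix $w\in I_n$ and let $Z=Z_{Q_w}$. By Proposition~\ref{can-prop} we have $\omega_Z\cong\cL(-\partial)$, where $\cL=\bigotimes_{w(i)=i}\det(V_i/W_i)$.

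\subsection{Lifting the splitting}

For the next two lemmas, assume that $\KK$ has characteristic $p>2$.

\begin{lemma}\label{lift-lem}
The variety $Z$ has a splitting compatible with $\partial$.
\end{lemma}

\begin{proof}
Let $J$ be the set of closers of $w$, and let $\phi$ be the near-splitting of $\Sym_n$ defined by $f_J$. By Section~\ref{split-sect}, it induces a near-splitting $\bar\phi$ of $X_w$, and $\bar\phi(g)=1$ for some polynomial $g$.

Each $\Delta_i$ is a $\B$-invariant section of $(\det V_i)^{-2}$. Thus $\phi$ may be viewed as an invariant section of $(\omega_{\Sym_n}\otimes\chi)^{1-p}$. Restriction to $X_w$ commutes with the action of $\B$. So $\bar\phi$ is an invariant section of $(\omega_Z\otimes\chi)^{1-p}$ over the orbit $X_w^\circ$, which we identify with an open subset of $Z$. By Proposition~\ref{can-prop}, this bundle also has the invariant global section
\[ \theta^{p-1}\prod_{w(i)=i}\det\left(M|_{V_i/W_i}\right)^{(p-1)/2},\]
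where $\theta$ is the canonical section of $\cO(\partial)$. This section is nonzero on the orbit, so it agrees there with $\bar\phi$ up to a scalar.

Hence $\bar\phi$ extends to a near-splitting of $Z$ that is divisible by $\theta^{p-1}$, and so is compatible with $\partial$. The extension still sends $g$ to $1$, because $Z$ is integral. Multiplying it by $g$ gives the desired splitting.
\end{proof}

The following is a variant of an argument of Mehta and van der Kallen \cite{MvdK}.

\begin{lemma}\label{van-lem}
Let $\rho:Z\to T$ be a proper morphism to a variety. Let $\cI\subseteq\cO_Z$ be an ideal compatible with a splitting, and let $Z^\circ$ be the complement of its zero set. If $H_c^j(-,\FF_p)$ vanishes on every geometric fiber of $Z^\circ\to T$, then $R^j\rho_*\cI=0$.
\end{lemma}

\begin{proof}
Otherwise, localize $T$ at a generic point $\eta$ of the support of $R^j\rho_*\cI$, with maximal ideal $\fm$. Then $N=H^j(Z,\cI)$ is nonzero and has finite length. Frobenius acts injectively on $N$ because of the splitting. By the theorem on formal functions, $N$ embeds in $H^j(Z,\cI/\fm^k\cI)$ for some $k$.

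Let $\bar\cI$ be the ideal generated by $\cI$ on the geometric fiber over $\eta$. In the \'etale topology, $F-1$ is a surjection $\bar\cI\to\bar\cI$ whose kernel is the extension by zero of $\FF_p$ from the fiber of $Z^\circ$. Our hypothesis therefore implies that $F$ has no nonzero fixed vectors in the finite-dimensional space $H^j(\bar\cI)$. So $F$ is nilpotent on this space, and also on its subspace $H^j(Z,\cI/(\cI\cap\fm\cO_Z))$.

A power of $F$ kills the sheaf $(\cI\cap\fm\cO_Z)/\fm^k\cI$. It follows that $F$ is nilpotent on $H^j(Z,\cI/\fm^k\cI)$, and hence on $N$. This is a contradiction.
\end{proof}

We now return to an arbitrary characteristic other than two. Write $R=\KK[\Sym_n]$.

\begin{proposition}\label{upper-prop}
One has $R\pi_*\cO_Z=\cO_{X_w}$, and $H^j(Z,\omega_Z)=0$ for all $j>\delta(w)$.
\end{proposition}

\begin{proof}
First suppose the characteristic is $p>2$. Theorem~\ref{fiber-thm}(a) and the two lemmas above show that $R^j\pi_*\cO_Z=0$ for $j>0$. The fibers of $\pi$ are connected, so the finite part of its Stein factorization is bijective and birational onto $X_w$. By Theorem~\ref{split-thm}, the variety $X_w$ is split and therefore weakly normal. Thus $\pi_*\cO_Z=\cO_{X_w}$.

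Next consider the map $\rho:Z\to\Sym_n\times\prod_{w(i)=i}\Gr(h_i,V_i)$ that records $M$ and the subspaces $W_i$ at the fixed points. Each nonempty geometric fiber is a variety $\Phi$ satisfying the hypothesis of Theorem~\ref{fiber-thm}(b). Hence $R^j\rho_*\cO(-\partial)=0$ for $j>\delta(w)$. Since $\cL$ is the pullback under $\rho$ of an ample line bundle, Serre vanishing gives $H^j(Z,\cL^{p^e}(-\partial))=0$ for these $j$ and large $e$. By Lemma~\ref{lift-lem}, the group $H^j(Z,\cL(-\partial))$ embeds in this one, so it also vanishes.

For characteristic zero, note that the equations \eqref{eqs-eq} define $Z$ over $\ZZ[\tfrac12]$. This scheme is flat, since all of its fibers have the expected dimension. Consider a bounded complex over $R_0=\ZZ[\tfrac12][u_{ij}]$ with finitely generated cohomology. If its derived reductions modulo all odd primes have no cohomology above degree $m$, then the complex has none either, because every maximal ideal of $R_0$ contains an odd prime. Apply this to the cone of $R_0\to R\Gamma(Z,\cO_Z)$ with $m=-1$, and to $R\Gamma(Z,\cL(-\partial))$ with $m=\delta(w)$. Extending scalars to $\KK$ gives both vanishing statements and shows that $R\to H^0(Z,\cO_Z)$ is surjective. The kernel of this map is the ideal of $X_w$ since $Z$ is reduced.
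\end{proof}

\begin{remark}
The last paragraph also shows that the varieties $X_w$ are the geometric fibers of a flat scheme over $\ZZ[\tfrac12]$. Bao and Song \cite[\S1.3]{BS} expect orbit closures of symmetric subgroups to have this property.
\end{remark}

\subsection{Proof of Theorem~\ref{depth-thm}}

We still need to show that the bound in Proposition~\ref{upper-prop} is attained.

\begin{proposition}\label{lower-prop}
The matrix $w^\flat$ belongs to the support of the $R$-module $H^{\delta(w)}(Z,\omega_Z)$.
\end{proposition}

\begin{proof}
Write $y=w^\flat$ and $\delta=\delta(w)$, and let $Z^\flat$ be the wiring variety of $Q_w^\flat$. By generic flatness and equivariance, $Z^\flat\to X_y$ is flat over the smooth orbit $X_y^\circ$. By Propositions~\ref{lci-prop} and \ref{image-prop}, its scheme-theoretic fiber $\Psi$ over $y$ is a projective local complete intersection of dimension $\delta$, with $\omega_\Psi\cong\omega_{Z^\flat}|_\Psi$. On $\Psi$, each bundle $W_i$ equals the constant bundle $\ker_iy$, since the two have the same rank. Proposition~\ref{can-prop} therefore gives $\omega_\Psi\cong\cO(-\partial)|_\Psi$.

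There is a closed embedding $Z^\flat\to Z$: at each factor $\sD\sU$ of $Q_w$, delete the largest subspace and then restore it. This embedding preserves $\cO(\partial)$ and the bundles $W_i$ with $w(i)=i$. Hence $\omega_Z|_\Psi\cong\omega_\Psi$.

Suppose a factor $\sD\sU$ occupies steps $i$ and $i+1$. These are fixed points of $y$, so $\ker_{i-1}y=\ker_iy=\ker_{i+1}y$, and this space has dimension $h_{i-1}(w)=h_{i+1}(w)$. It must equal both $W_{i-1}$ and $W_{i+1}$ at any point of $Z$ over $y$. Thus $\pi^{-1}(y)=\Psi$ as sets.

The fibers of $\pi$ near $y$ consequently have dimension at most $\delta$, so $R^\delta\pi_*$ is right exact near $y$. The stalk of $R^\delta\pi_*\omega_Z$ at $y$ then surjects onto $H^\delta(\Psi,\omega_\Psi)$, which is nonzero by Serre duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth-thm}]
Let $c$ be the codimension of $X_w$ in $\Sym_n$. Since $Z$ is Gorenstein of the same dimension as $X_w$ and $R\pi_*\cO_Z=\cO_{X_w}$, Grothendieck duality gives
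\[ \Ext_R^{c+j}(\KK[X_w],R)\cong H^j(Z,\omega_Z)\quad\text{for all }j.\]
By Propositions~\ref{upper-prop} and \ref{lower-prop}, the projective dimension of $\KK[X_w]$ over $R$ is $c+\delta(w)$, and it is unchanged by localizing at $w^\flat$. The Auslander--Buchsbaum formula shows that $\depth\KK[X_w]=\dim X_w-\delta(w)$. It also shows that this is the smallest depth at a closed point of $X_w$, and that this depth occurs at $w^\flat$. As $w^\flat$ is invertible and smooth morphisms preserve the difference between dimension and depth, the statement for $Y_w$ follows from \eqref{smooth-eq}.
\end{proof}

\end{document}
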